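\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[The optimal structure condition for very weak solutions]{Very weak solutions to nonlinear elliptic systems: the optimal structure condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the coercive nonlinearities $A$ of linear growth for which very weak solutions of $\dv A(\nabla u)=\dv f$ obey interior Calder\'on--Zygmund estimates for every exponent $q\in(1,\infty)$. The condition is that almost every blow-down of the graph of $A$ is triangular, in a sense defined by linear algebra. The dimension and the number of equations are arbitrary, and $A$ need not have a limit at infinity.

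For the Dirichlet problem, we prove existence and weighted estimates whenever $A$ is close to some linear map at all scales outside a set of zero density. For equations and for systems with Uhlenbeck structure this hypothesis is also necessary. We further obtain uniqueness under a condition with an optimal growth exponent.
\end{abstract}

\keywords{nonlinear elliptic systems, very weak solution, weighted estimates, blow-down, laminate, uniqueness}
\maketitle

\section{Introduction}

Let $\Omega\subset\R^n$, $n\ge2$, be a bounded domain, let $N\ge1$, and put $X:=\R^{N\times n}$. This paper concerns the problem
\begin{equation}\label{eq}
-\dv A(x,\nabla u)=-\dv f\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega .
\end{equation}
Throughout, $A:\Omega\times X\to X$ is a Carath\'eodory map with
\begin{equation}\label{growth}
A(x,\eta)\cdot\eta\ge c_1|\eta|^2-c_2,\qquad |A(x,\eta)|\le c_2(1+|\eta|),
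\end{equation}
where $c_1,c_2>0$. Monotonicity of $A(x,\cdot)$ is assumed only where we say so. A \emph{very weak solution} is a distributional solution in $W^{1,\tilde q}_0(\Omega;\R^N)$ for some $\tilde q>1$. For a \emph{local} very weak solution we require only $u\in W^{1,\tilde q}_{\rm loc}$ and drop the boundary condition. We ask:
\begin{equation}\tag{$\mathcal Q$}\label{Q}
\begin{gathered}
\textit{for which $A$ does $f\in L^q$ imply $\nabla u\in L^q$,}\\
\textit{for all $q\in(1,\infty)$ and all very weak solutions $u$?}
\end{gathered}
\end{equation}

Some structure is needed even for linear equations, by the example of Serrin \cite{Se}. The basic positive answer is due to Bul\'{\i}\v{c}ek, Diening and Schwarzacher \cite{BDS}. They consider monotone maps that are \emph{asymptotically Uhlenbeck}, that is,
\begin{equation}\label{AU}
A(x,\eta)=\tilde A(x)\eta+o(|\eta|)\quad\text{as }|\eta|\to\infty,\text{ uniformly in }x,
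\end{equation}
with $\tilde A$ continuous on $\overline\Omega$. They prove existence of very weak solutions and estimates in all Lebesgue spaces with Muckenhoupt weights. They also prove uniqueness if $A$ is strictly monotone and $\partial_\eta A\to\tilde A$ at infinity. A result of related type, for the $p$-Laplacian with $p$ close to $2$, is in \cite{KZ}.

The known negative answers for nonlinear operators come from laminates. Colombo and Tione \cite{CT} and Schikorra \cite{Sc} treated the $p$-Laplacian, and Johansson \cite{Jo} and Vincent \cite{Vi} gave examples with linear growth. The closest work is that of Schikorra and Vincent \cite{SV}. They consider continuous maps $A=A(\eta)$ of linear growth under two restrictions:
\begin{itemize}
\item[(i)] $A(t\eta)/t$ converges as $t\to\infty$, uniformly on the unit sphere;
\item[(ii)] $n=2$ and $N=1$.
\end{itemize}
They show that the estimates hold for all $q$ exactly when the limit is linear and nondegenerate. They do not assume coercivity, and they observe that their counterexamples need convergence only along suitably spaced sequences.

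We answer \eqref{Q} in the interior for all autonomous maps satisfying \eqref{growth}, with neither restriction. Removing either one changes the answer. Without (i), the theory can hold although $A$ is far from linear at infinitely many scales. For systems, it can hold although $A$ is homogeneous and nonlinear.

\section{Results}

We begin with the Dirichlet problem on a $C^1$-domain. Let $\cL$ be a family of measurable coefficient fields $L:\Omega\to\operatorname{Lin}(X)$. We call $\cL$ \emph{admissible} if its members are uniformly bounded, satisfy $L\eta\cdot\eta\ge c|\eta|^2$ with a common $c>0$, and have the following property. For each $r\in(1,\infty)$ and $g\in L^r(\Omega;X)$, the system $\dv(L\nabla v)=\dv g$ has exactly one solution $v\in W^{1,r}_0$, and $\|\nabla v\|_r\le C_r\|g\|_r$ with $C_r$ independent of $L$.

A single continuous elliptic field is admissible by \cite[Lemma 2]{DM}. So is every bounded, equicontinuous, uniformly elliptic family, by the Arzel\`a--Ascoli theorem and a Neumann series. Discontinuous coefficients are allowed whenever the linear theory covers them.

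The deviation of $A$ from linearity at scale $t\ge1$ is
\[
\beta(t):=\inf_{L\in\cL}\ \esssup_{x\in\Omega}\ \sup_{|\eta|\le t}\frac{|A(x,\eta)-L(x)\eta|}{t}.
\]
We say that $A$ is \emph{asymptotically linear in the mean} if, for some admissible family,
\begin{equation}\label{mean}
\lim_{m\to\infty}\ \sup_{j\ge0}\ \frac1m\sum_{i=j+1}^{j+m}\beta(2^i)=0 .
\end{equation}
Condition \eqref{AU} is the special case in which $\cL=\{\tilde A\}$ and $\beta(t)\to0$. We write $\cA_p$ for the Muckenhoupt class and $[\omega]_p$ for the constant of a weight.

\begin{theorem}\label{T1}
Let $\Omega$ be a bounded $C^1$-domain and let $A$ satisfy \eqref{growth} and \eqref{mean}. Let $p\in(1,\infty)$, $\omega\in\cA_p$ and $f\in L^p_\omega(\Omega;X)$. Then every very weak solution of \eqref{eq} satisfies
\begin{equation}\label{est}
\int_\Omega|\nabla u|^p\omega\,dx\le C(A,\Omega,p,[\omega]_p)\int_\Omega(1+|f|)^p\omega\,dx .
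\end{equation}
If $A$ is monotone, a very weak solution exists.
\end{theorem}

Next, let $A=A(\eta)$. Put $E:=X\times X$ and let $K_A:=\{(\eta,A(\eta)):\eta\in X\}$ be the graph of $A$. The closed subsets of $E$ form a compact metrizable space under Kuratowski (local Hausdorff) convergence. A \emph{blow-down} of $A$ is a limit of $2^{-j}K_A$ along a sequence $j\to\infty$. The blow-downs form a compact set, which is preserved by the map $K\mapsto K/2$. A property holds for \emph{almost every blow-down} if it holds almost surely for every Borel probability measure on this set that is invariant under this map. If $A(t\eta)/t$ converges locally uniformly, the only blow-down is the graph of the limit.

The wave cone of the problem is
\[
\Lambda:=\bigcup_{|\nu|=1}\Lambda_\nu,\qquad
\Lambda_\nu:=\{(\alpha\otimes\nu,\sigma)\in E:\ \alpha\in\R^N,\ \sigma\nu=0\}.
\]
It spans $E$. To a blow-down $K$ we attach the decreasing chain of subspaces
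\begin{equation}\label{chain}
Z_0:=E,\qquad Z_{i+1}:=\begin{cases}\spn(K\cap Z_i),&i\text{ even},\\ \spn(\Lambda\cap Z_i),&i\text{ odd}.\end{cases}
\end{equation}
The chain stabilizes at a subspace $Z(K)$, which is spanned both by $K\cap Z(K)$ and by $\Lambda\cap Z(K)$. We call $K$ \emph{triangular} if $Z(K)=\{0\}$. Below, $\av{g}_B$ is the mean value of $g$ over $B$.

\begin{theorem}\label{T2}
Let $A=A(\eta)$ be continuous and satisfy \eqref{growth}.
\begin{itemize}
\item[(a)] Suppose that almost every blow-down of $A$ is triangular. Let $q\in(1,\infty)$ and $f\in L^q_{\rm loc}(\Omega;X)$. Then every local very weak solution belongs to $W^{1,q}_{\rm loc}$, and for all balls with $\overline{2B}\subset\Omega$,
\[
\av{|\nabla u|^q}_B\le C(A,q)\big(1+\av{|f|^q}_{2B}+\av{|\nabla u|}_{2B}^q\big).
\]
\item[(b)] Otherwise there is $q_0>1$ such that the following holds for each $q\in(1,q_0)$. There are $f\in L^q(\Omega;X)$ and a compactly supported solution $u$ of \eqref{eq} that lies in $W^{1,r}$ for all $r\in(1,q)$ but not in $W^{1,q}$. Moreover, \eqref{est} with $p=q$ and $\omega=1$ fails already for solutions in $C_c^\infty(\Omega;\R^N)$.
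\end{itemize}
\end{theorem}

In the two most common situations, Theorem~\ref{T1} therefore has a converse.

\begin{corollary}\label{C}
Let $\Omega$ be a bounded $C^1$-domain and let $A=A(\eta)$ be continuous and satisfy \eqref{growth}. Suppose that $N=1$, or that $A(\eta)=g(|\eta|)\eta$ with a scalar function $g$. The following are equivalent:
\begin{itemize}
\item[(a)] $A$ satisfies \eqref{mean};
\item[(b)] \eqref{est} holds for all $p$, $\omega$, $f$ and all very weak solutions;
\item[(c)] \eqref{est} holds for $\omega=1$, all $p$, and all solutions $u\in C_c^\infty(\Omega;\R^N)$;
\item[(d)] almost every blow-down of $A$ is triangular.
\end{itemize}
In {\rm(a)} one may take for $\cL$ a family of constant tensors.
\end{corollary}

\begin{example}
Let $A(\eta)=g(|\eta|)\eta$. For $g(t)=2+\sin\sqrt{\log(e+t)}$ we have $\beta(t)\to0$, so the theory holds although $A(t\eta)/t$ has no limit. Next let $0\ne\chi\in C_c^\infty(1,2)$ with $|\chi'|\le\frac14$, let $S\subset\mathbb N$, and put
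\[
g(t)=1+\sum_{k\in S}\chi(2^{-k}t).
\]
Then $A$ is smooth and strongly monotone. Moreover $\beta(2^{k+1})\ge c>0$ for $k\in S$, and $\beta(2^j)\le\sum_{k\in S,\,k<j}2^{k+1-j}$. So the theory holds exactly when $S$ has upper Banach density zero. It holds for the squares and fails for every infinite arithmetic progression.
\end{example}

\begin{example}
For general systems \eqref{mean} is not necessary. Take $N=2$ and, in terms of rows, $A(\eta)=(\eta^1,\eta^2+\frac12|\eta^1|e_1)$. The two equations are solved one after the other, so \eqref{est} holds. This explains the word triangular.

A less obvious case is $N=n$ and $A(\eta)=\eta+h(\tr\eta)I$, with any continuous nondecreasing $h$ of linear growth. Every blow-down consists of points $(\eta,\eta+\lambda I)$ with $\lambda\tr\eta\ge0$. Hence $Z_2\subset\{\sigma=\eta-(\tr\eta)I\}$, $Z_3\subset\{\sigma=\eta\}$ and $Z_4=\{0\}$.
\end{example}

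We turn to uniqueness. For $\theta\in[0,1]$ and an admissible family $\cL$, consider the following condition. For every $\eps>0$ there is $C_\eps$ such that, for each $t\ge1$, some $L\in\cL$ satisfies
\begin{equation}\label{U}
|A(x,\eta+\xi)-A(x,\eta)-L(x)\xi|\le\eps t+C_\eps(1+|\eta|)^\theta
\end{equation}
for almost all $x$, all $\eta$ and all $|\xi|\le t$. Taking $\eta=0$ shows that this implies \eqref{mean}. The uniqueness hypothesis of \cite{BDS} implies it with $\theta=0$, by \cite[Lemma 4.1]{BDS}. It also holds if $|A(x,\eta)-\tilde A(x)\eta|\le C(1+|\eta|)^\theta$ with $\theta<1$, without any differentiability.

\begin{theorem}\label{T3}
\begin{itemize}
\item[(a)] Let $\Omega$ be a bounded $C^1$-domain and let $A$ be strictly monotone and satisfy \eqref{growth} and \eqref{U}. If $f\in L^q(\Omega;X)$ with $q>1$ and $q\ge2\theta$, then the very weak solution is unique. For $\theta\le\frac12$ this covers all $q>1$.
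\item[(b)] Let $\frac12<\theta<1$ and $1<q<2\theta$. There is a Lipschitz, strongly monotone $A:\R^2\to\R^2$ with $|A(\eta)-\eta|\le C|\eta|^\theta$ such that, on the unit disc and for some $f\in L^q$, problem \eqref{eq} has two solutions in $W^{1,q}_0$.
\end{itemize}
\end{theorem}

In particular, \eqref{AU} and strict monotonicity do not suffice for uniqueness. Two questions remain open here. We do not decide which nonlinear triangular systems satisfy the estimates up to the boundary, and we do not compute the best $q_0$ in Theorem~\ref{T2}.

The proofs borrow several ideas. Testing with a Hodge decomposition comes from \cite{IS}, the comparison on level sets from \cite{CP}, and the multiplier for constant rank operators from Murat's work as presented in \cite{FM}. Laminates that climb through the scales go back to \cite{Fa}, and the use of concentrations along the wave cone is inspired by \cite{KK}. The existence argument is that of \cite{BDS}.

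Section~\ref{S3} collects the tools, including the basic estimate, Proposition~\ref{P}. Sections~\ref{S4} and~\ref{S5} contain the proofs of the theorems, Section~\ref{S6} that of Proposition~\ref{P}, and Section~\ref{S7} that of the corollary.

\section{Auxiliary tools}\label{S3}

\subsection{Weights and functions with two exponents}
Let $M$ be the uncentered maximal operator. We use the following facts from \cite[Chapter V]{St}. For $\omega\in\cA_p$ there are $s_0\in(1,\min\{p,2\})$ and $\kappa>0$, depending only on $n$, $p$ and $[\omega]_p$, such that $M$ is bounded on $L^{p/s}_\omega$ for $1\le s\le s_0$, $L^p_\omega(\Omega)\subset L^{s_0}(\Omega)$, and
\begin{equation}\label{Ainf}
\omega(S)\le C(|S|/|B|)^\kappa\omega(B)\qquad\text{for all balls $B$ and all }S\subset B.
\end{equation}

For $1<a<b$ put $\Phi_{a,b}(\tau):=\min\{\tau^a,\tau^b\}$. If a sublinear operator $T$ is bounded on $L^a$ and on $L^b$, then splitting $g$ at height $1$ gives
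\begin{equation}\label{mod}
\int\Phi_{a,b}(|Tg|)\le C\int\Phi_{a,b}(|g|).
\end{equation}
Given $1<a<2<b$, we write $\Phi:=\Phi_{a,b}$ and $\Phi_0:=\Phi_{(1+a)/2,\,b+1}$. Then $\Phi_0\le\Phi$, and $\Phi_0(\tau)/\Phi(\tau)\to0$ both as $\tau\to0$ and as $\tau\to\infty$.

\subsection{Pairs and their localization}
A \emph{pair} is a field $z=(\nabla u,\sigma)\in L^{\tilde q}(\Omega;E)$, $\tilde q>1$, with $\dv\sigma=0$ in $\Omega$. We work in two settings.
\begin{itemize}
\item[(D)] $\Omega$ is a bounded $C^1$-domain, $u\in W^{1,\tilde q}_0$, and $u$ and $z$ are extended by zero. Every ball is \emph{allowed}.
\item[(I)] There is no boundary condition. A ball $B$ is \emph{allowed} if $4B\subset\Omega$.
\end{itemize}
For a ball $B$ of radius $r_B$, fix $\zeta=\zeta_B\in C_c^\infty(2B)$ with $0\le\zeta\le1$, $\zeta=1$ on $B$ and $|\nabla\zeta|\le2/r_B$.

\begin{lemma}\label{cut}
For every allowed ball $B$ there is a pair $\tilde z=(\nabla\tilde u,\tilde\sigma)$ such that $h_B:=|\tilde z-\zeta z|$ vanishes outside $4B$ and
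\begin{equation}\label{h}
h_B\le C\delta\,M(z1_{4B})+C\delta^{1-n}\av{|z|}_{4B}\qquad\text{for all }\delta\in(0,1).
\end{equation}
In case {\rm(D)}, $\tilde u\in W^{1,\tilde q}_0(\Omega)$. In case {\rm(I)}, $\tilde z$ is a compactly supported pair on $\R^n$.
\end{lemma}

\begin{proof}
Let $I_1$ be the Riesz potential and put $\tilde u:=\zeta(u-c)$. Here $c=\av{u}_{2B}$ if $2B\subset\Omega$, and $c=0$ otherwise. In the second case $u$ vanishes on $4B\setminus\Omega$, whose measure is comparable to $|B|$. In both cases $|u-c|\le CI_1(|z|1_{4B})$ on $4B$, by \cite[Lemma 7.16]{GT}.

Put $g:=\sigma\nabla\zeta-c'1_{4B\setminus\Omega}$, with $c'$ chosen so that $\int g=0$. If $2B\subset\Omega$ we take $c'=0$. Otherwise $|c'|\le Cr_B^{-1}\av{|z|}_{4B}$. Bogovski\u{\i}'s formula on $4B$ gives a field $H$ vanishing outside $4B$, with $\dv H=g$ and $|H|\le CI_1|g|$. Put $\tilde\sigma:=\zeta\sigma-H$.

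Altogether $h_B\le Cr_B^{-1}I_1(|z|1_{4B})$ on $4B$. Splitting the potential at distance $\delta r_B$ gives \eqref{h}.
\end{proof}

\subsection{An estimate for pairs}
Write $Q(\eta,\sigma):=\eta\cdot\sigma$. Let $F\ge1$ be a function on $\Omega$, extended by zero. We impose two hypotheses on a pair $z$.
\begin{itemize}
\item[(H1)] $|z|^2\le C_1Q(z)+F^2$ almost everywhere.
\item[(H2)] For all $1<a<2<b$ and $\eps>0$ there are $\Gamma$ and $m_0$ with the following property. Among any $m\ge m_0$ consecutive levels $t=2^j$, $j\in\mathbb Z$, all but at most $\eps m$ satisfy
\begin{equation}\label{good}
|B\cap\{|z|>t\}|\le\eps\int_{4B}\Phi\Big(\frac{|z|}t\Big)+\Gamma\int_{4B}\Phi\Big(\frac{F+h_B}t\Big)
\end{equation}
for every allowed ball $B$.
\end{itemize}
Since $F\ge1$, \eqref{good} holds with $\Gamma=1$ for $t\le1$. So (H2) needs to be checked only for $j\ge0$.

\begin{proposition}\label{P}
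Assume {\rm(H1)} and {\rm(H2)}.
\begin{itemize}
\item[(i)] In case {\rm(D)}, $\int_\Omega|z|^p\omega\le C\int_\Omega F^p\omega$ for all $p\in(1,\infty)$ and $\omega\in\cA_p$.
\item[(ii)] In case {\rm(I)}, if $q\in(1,\infty)$, $F\in L^q(\Omega)$ and $\overline{2B}\subset\Omega$, then
\[
\av{|z|^q}_B\le C\av{F^q}_{2B}+C\av{|z|}_{2B}^q .
\]
\end{itemize}
The constants depend only on the dimensions, the data in {\rm(H1)} and {\rm(H2)}, and on $(\Omega,p,[\omega]_p)$ or $q$, respectively.
\end{proposition}

A solution $u$ gives the pair
\begin{equation}\label{pair}
z=(\nabla u,\ A(x,\nabla u)-f),\qquad F=C(1+|f|),
\end{equation}
which satisfies (H1) by \eqref{growth}. The positive results thus reduce to (H2).

\subsection{Blow-downs}
Here $A=A(\eta)$ is continuous and satisfies \eqref{growth}.

\begin{lemma}\label{alg}
Let $K$ be a blow-down and let $Z$ be any member of the chain \eqref{chain}. Then:
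\begin{itemize}
\item[(i)] $0\in K$, and $|k|\le C\dist(k,\Lambda)$ for $k\in K$;
\item[(ii)] $Z=(K\cap Z)+(\Lambda_\nu\cap Z)$ for every $\nu$;
\item[(iii)] $\dim(\Lambda_\nu\cap Z)$ does not depend on $\nu$.
\end{itemize}
\end{lemma}

\begin{proof}
Clearly $0\in K$. By \eqref{growth}, points $k=(\eta,\sigma)\in K$ satisfy $Q(k)\ge c_1|\eta|^2$ and $|\sigma|\le c_2|\eta|$. Hence $Q(k)\ge c|k|^2$. Since $Q=0$ on $\Lambda$, (i) follows.

Let $z=(\eta,\sigma)\in E$ and $t\ge1$. The continuous map
\[
\alpha\mapsto\big(t^{-1}A(t\eta+t\alpha\otimes\nu)-\sigma\big)\nu
\]
points outwards on a sphere of radius $C(1+|z|)$ in $\R^N$. By Brouwer's theorem it has a zero inside. So $z+\Lambda_\nu$ meets $K_A/t$ in a bounded set independent of $t$. Passing to the limit gives (ii) for $Z_0$.

Suppose (ii) holds for $Z_i$, and write $z\in Z_{i+1}$ as $k+y$ accordingly. By \eqref{chain}, one of $k$ and $y$ lies in $Z_{i+1}$, hence both do. This proves (ii).

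Let $\pi_\nu$ be the orthogonal projection onto $\Lambda_\nu^\perp$. By (ii), every element of $\pi_\mu Z$ has the form $\pi_\mu k$ with $k\in K\cap Z$. By (i),
\[
|\pi_\mu k-\pi_\nu k|\le C|\mu-\nu|\,|\pi_\mu k|.
\]
For $\mu$ near $\nu$, the orthogonal projection onto $\pi_\nu Z$ is therefore injective on $\pi_\mu Z$. By symmetry $\dim\pi_\nu Z$ is locally constant, and the sphere is connected. This proves (iii).
\end{proof}

\begin{lemma}\label{dens}
Let $\mathcal O_1\subset\mathcal O_2\subset\dots$ be open families of closed sets whose union contains almost every blow-down. For each $\eps>0$ there is $m_0$ such that, among any $m\ge m_0$ consecutive integers $j\ge0$, at most $\eps m$ satisfy $2^{-j}K_A\notin\mathcal O_{m_0}$.
\end{lemma}

\begin{proof}
Otherwise choose a violating block for each $m_0$, and average the Dirac masses at $2^{-j}K_A$ over it. A weak limit of these averages is an invariant probability measure carried by the blow-downs. It gives mass at least $\eps$ to the closed complement of each $\mathcal O_i$, and hence to the complement of their union. This is a contradiction.
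\end{proof}

\section{Proof of Theorems~\ref{T1} and~\ref{T3}}\label{S4}

\subsection{Uniform estimates}
We work in the setting (D).

\begin{lemma}\label{lin}
Let $\cL$ be admissible, $1<a<2<b$ and $\eps>0$. There are $R\in2^{\mathbb N}$ and $\eps'>0$ with the following property. If $z=(\eta,\sigma)$ is a pair and
\[
|\sigma-L\eta|\le\eps't+\Gamma'F\quad\text{a.e. on }\{|z|\le Rt\}
\]
for some $L\in\cL$, then \eqref{good} holds at level $t$, with $\Gamma=\Gamma(\Gamma',\cL,a,b)$.
\end{lemma}

\begin{proof}
Let $\eps_1>0$. We claim that, for suitable $R$ and $\eps'$,
\begin{equation}\label{pw}
\Phi_0(|\sigma-L\eta|/t)\le\eps_1\Phi(|z|/t)+C\Phi(\Gamma'F/t).
\end{equation}
Since $|\sigma-L\eta|\le C|z|$ and $\Phi_0/\Phi$ vanishes at $0$ and $\infty$, we can choose $R$ so that this holds where $|z|/t\notin[1/R,R]$. Elsewhere it follows from the hypothesis once $\Phi(\eps')\le c\,\eps_1\Phi(1/R)$.

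The localized pair solves $\dv(L\nabla\tilde u)=\dv(L\nabla\tilde u-\tilde\sigma)$. Admissibility and \eqref{mod} give
\[
\int_\Omega\Phi_0(|\tilde z|/t)\le C\int_\Omega\Phi_0(|\tilde\sigma-L\nabla\tilde u|/t).
\]
Consequently
\[
|B\cap\{|z|>t\}|\le\int\Phi_0\Big(\frac{\zeta|z|}t\Big)\le C\int_{4B}\Phi_0\Big(\frac{|\sigma-L\eta|}t\Big)+C\int_{4B}\Phi\Big(\frac{h_B}t\Big).
\]
Insert \eqref{pw} with $\eps_1=\eps/C$.
\end{proof}

For the pair \eqref{pair}, the lemma applies whenever $\beta(Rt)<\eps'/R$. By \eqref{mean}, this fails for only $o(m)$ among $m$ consecutive dyadic levels $t\ge1$, uniformly in their position. So (H2) holds, and Proposition~\ref{P}(i) gives \eqref{est}.

\subsection{Existence of a solution}
We use the following case of the weighted div--curl lemma \cite[Theorem 2.6]{BDS}. Let $\omega_0\in\cA_2$. Suppose that $\nabla u_k\rightharpoonup\nabla u$ and $\sigma_k\rightharpoonup\sigma$ in $L^2_{\omega_0}(\Omega)$, and that $\dv\sigma_k=\dv f_k$ with $f_k\to f$ in $L^1$. Then, along a subsequence, there are increasing measurable sets $\Omega_j$ with $|\Omega\setminus\Omega_j|\to0$ such that
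\[
\sigma_k\cdot\nabla u_k\,\omega_0\rightharpoonup\sigma\cdot\nabla u\,\omega_0\quad\text{in }L^1(\Omega_j)\text{ for all }j.
\]

We have $f\in L^s$ for some $s\in(1,2)$. The weight $\omega_0:=(1+Mf)^{s-2}$ lies in $\cA_2$ by \cite[Lemma 3.2]{BDS}, and $f\in L^2_{\omega_0}$. Put $f_k:=f1_{\{|f|<k\}}$, and let $u_k\in W^{1,2}_0$ be a corresponding weak solution, given by monotone operator theory.

By \eqref{est}, $\nabla u_k$ and $\sigma_k:=A(x,\nabla u_k)$ are bounded in $L^s\cap L^2_{\omega_0}$. Along a subsequence they converge weakly to $\nabla u$ and $\sigma$, where $u\in W^{1,s}_0$ and $\dv\sigma=\dv f$. For a constant $\eta\in X$ we have $(\sigma_k-A(x,\eta))\cdot(\nabla u_k-\eta)\,\omega_0\ge0$. Passing to the limit in each $L^1(\Omega_j)$ gives
\[
(\sigma-A(x,\eta))\cdot(\nabla u-\eta)\ge0\quad\text{a.e.}
\]
By continuity, this holds at almost every point for all $\eta$ simultaneously. Taking $\eta=\nabla u(x)+\lambda\xi$ and $\lambda\to0$ yields $\sigma=A(x,\nabla u)$. Theorem~\ref{T1} is proved.

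\subsection{Uniqueness}
Let $u_1,u_2$ be very weak solutions. By Theorem~\ref{T1}, $\nabla u_2\in L^q$. Consider
\[
z=(\xi,\sigma):=\big(\nabla u_1-\nabla u_2,\ A(x,\nabla u_1)-A(x,\nabla u_2)\big),\qquad F:=C(1+|\nabla u_2|)^\theta .
\]
Then $z$ is a pair, and $F\in L^2$ because $q\ge2\theta$.

Let $c$ be the ellipticity constant of $\cL$. Apply \eqref{U} with $\eps=c/4$ and a dyadic $t\ge1$ such that $|\xi|\le t\le2(1+|\xi|)$. This gives $|\sigma-L\xi|\le\frac c2|\xi|+F$ for some $L\in\cL$, and (H1) follows. Condition \eqref{U} at scale $Rt$, with $\eps'/R$ in place of $\eps$, shows that Lemma~\ref{lin} applies at every level $t\ge1$. So (H2) holds too.

Proposition~\ref{P}(i) gives $z\in L^2$. We may therefore test $\dv\sigma=0$ with $u_1-u_2\in W^{1,2}_0$. Strict monotonicity yields $u_1=u_2$, which proves Theorem~\ref{T3}(a).

\subsection{Failure of uniqueness}
We start from a singular solution of the checkerboard problem, in the spirit of \cite{Se,Ke}. Use polar coordinates $(r,\phi)$ on the unit disc. Let $\mathsf a(\phi)=\lambda>1$ in the first and third quadrants and $\mathsf a=1$ in the other two. Let $\gamma^2$, with $\gamma>0$, be the first positive eigenvalue of $-(\mathsf a\mu')'=\gamma^2\mathsf a\mu$ on the circle. Its eigenfunction $\mu$ is Lipschitz and satisfies $\int\mathsf a\mu=0$.

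Test the Rayleigh quotient with the continuous function that equals $1$ on the first quadrant, $-1$ on the third, and is affine in between. This gives $\gamma^2\le C/\lambda$. Fix $\lambda$ so large that $q(1+\gamma)<2\theta$, and put
\[
w:=(r^{-\gamma}-r^\gamma)\mu(\phi).
\]
Then $|\nabla w|\le Cr^{-1-\gamma}$, so $w\in W^{1,q}_0$. Away from the origin, $\dv(\mathsf a\nabla w)=0$. This also holds across the origin: since $\int\mathsf a\mu=0$, the boundary term on $\partial B_r$ for a smooth test function is $O(r^{1-\gamma})$.

Let $\psi(s)=\lambda s$ on $[0,1]$, $\psi(s)=s$ for $s\ge2\lambda$, and let $\psi$ be affine in between. The map $T(\xi):=\psi(|\xi|)\xi/|\xi|$ is Lipschitz with $DT\ge\frac12I$. For $k\ge k_0$ and $c\in\{\pm4^ke_1,\pm4^ke_2\}$, define
\[
A(\eta):=c+4^{k\theta}T\big(4^{-k\theta}(\eta-c)\big)\quad\text{if }|\eta-c|\le2\lambda4^{k\theta}.
\]
Put $A(\eta):=\eta$ elsewhere. For large $k_0$ these balls are disjoint, $A$ has the stated properties, and
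\begin{equation}\label{inc}
A(c+\xi)-A(c)=\lambda\xi,\qquad A(2c+\xi)-A(2c)=\xi\qquad\text{for }|\xi|\le4^{k\theta}.
\end{equation}

Tile each open quarter of the disc by Whitney squares $Y$ with sides parallel to the axes. For each $Y$ choose $k\ge k_0$ with $|\nabla w|\le4^{k\theta}\le Cr^{-1-\gamma}$ on $Y$. On $Y$, set $u_2:=4^k\dist(\cdot,\partial Y)$ if $\mathsf a=\lambda$, and $u_2:=2\cdot4^k\dist(\cdot,\partial Y)$ if $\mathsf a=1$. Then $|\nabla u_2|\le Cr^{-(1+\gamma)/\theta}$, so $u_2\in W^{1,q}_0$. By \eqref{inc},
\[
A(\nabla u_2+\nabla w)-A(\nabla u_2)=\mathsf a\nabla w .
\]
Thus $u_2$ and $u_2+w$ both solve \eqref{eq} with $f:=A(\nabla u_2)\in L^q$. This proves Theorem~\ref{T3}(b).

\section{Proof of Theorem~\ref{T2}}\label{S5}

\subsection{Triangular blow-downs}
We work in the setting (I) on relatively compact subdomains, and verify (H2) for the pair \eqref{pair}. Fix $a$, $b$ and a triangular blow-down $K$. Write $d_i:=\dist(\cdot,Z_i)$. The chain \eqref{chain} gives two kinds of inequalities.

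\emph{Odd $i$.} Let $\Pi_i$ and $P_\nu$ be the orthogonal projections onto $Z_i^\perp$ and $\Lambda_\nu$. By Lemma~\ref{alg}(iii), $\Pi_iP_\nu$ has constant rank. Its Moore--Penrose inverse $(\Pi_iP_\nu)^+$ is therefore smooth in $\nu$. Since $\Lambda_\nu\cap Z_i\subset Z_{i+1}$,
\[
\Pi_{i+1}y=\Pi_{i+1}(\Pi_iP_\nu)^+\,\Pi_iy\qquad\text{for }y\in\Lambda_\nu .
\]
The Fourier transform of a compactly supported pair $\tilde z$ at frequency $\xi$ lies in the complexification of $\Lambda_{\xi/|\xi|}$. Mikhlin's theorem and \eqref{mod} give
\begin{equation}\label{odd}
\int\Phi_0(d_{i+1}(\tilde z))\le C\int\Phi_0(d_i(\tilde z)).
\end{equation}

\emph{Even $i$.} For every $\eps>0$ there is $C_\eps$ such that, for all $y\in E$ and $\zeta\in[0,1]$,
\begin{equation}\label{even}
\Phi_0(\zeta d_{i+1}(y))\le\eps\Phi(|y|)+C_\eps\Phi_0(\zeta d_i(y))+C_\eps\Phi_0(\dist(y,K)).
\end{equation}
For very small or very large $|y|$ the first term on the right suffices. On the remaining compact set of $(y,\zeta)$, the left side vanishes wherever the last two terms do, because $K\cap Z_i\subset Z_{i+1}$. So \eqref{even} follows by compactness.

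Apply \eqref{even} to $z/t$ and \eqref{odd} to $\tilde z/t$, and use $|d_i(\tilde z)-\zeta d_i(z)|\le h_B$. Starting from $d_0=0$, induction on $i$ shows that for every $\eps>0$ there is $C_\eps$ with
\begin{equation}\label{casc}
\int\Phi_0\Big(\frac{\zeta d_i(z)}t\Big)\le\eps\int_{4B}\Phi\Big(\frac{|z|}t\Big)+C_\eps\int_{4B}\Big[\Phi_0\Big(\dist\Big(\frac zt,K\Big)\Big)+\Phi\Big(\frac{h_B}t\Big)\Big].
\end{equation}
At an even step one uses the previous inequality with a smaller $\eps$. Since $K$ is triangular, $d_i(z)=|z|$ for large $i$. The left side then dominates $|B\cap\{|z|>t\}|$.

Next, given $\eps'>0$, we claim that
\begin{equation}\label{near}
\Phi_0(\dist(z/t,K))\le\eps'\Phi(|z|/t)+C_{\eps'}\Phi(F/t)
\end{equation}
whenever $K_A/t$ lies in a suitable neighbourhood of $K$. Since $0\in K$, there is $R$ such that this holds where $|z|/t\notin[1/R,R]$. Elsewhere, recall that $(z+(0,f))/t\in K_A/t$. If all points of $K_A/t$ of norm at most $R+1$ are at distance less than $\delta$ from $K$, then $\dist(z/t,K)\le\delta+R|f|/t$. For small $\delta$ this gives \eqref{near}.

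By \eqref{casc} and \eqref{near}, for each $\eps$ every triangular $K$ has an open neighbourhood and a constant $\Gamma$ such that \eqref{good} holds whenever $K_A/t$ lies in that neighbourhood. Let $\mathcal O_m$ be the union of those neighbourhoods whose constant is at most $m$. Lemma~\ref{dens} yields (H2), with data depending only on $A$. Proposition~\ref{P}(ii) proves part (a).

\subsection{Blow-downs that are not triangular}
A \emph{laminate} with barycentre $z$ is a finite family of weights and atoms $(p_i,z_i)$ obtained from $(1,z)$ by repeated splitting. A splitting replaces an atom by two atoms that differ by an element of $\Lambda$ and have the same total weight and barycentre. Atoms may coincide. A function $G$ is \emph{$\Lambda$-convex} if it is convex on all lines with direction in $\Lambda$. Then $G(z)\le\sum p_iG(z_i)$ for every laminate.

\begin{lemma}\label{core}
Suppose that the hypothesis of Theorem~\ref{T2}{\rm(a)} fails. Then there are a blow-down $K$ and $q_0>1$ such that, for $1<q<q_0$, no $\Lambda$-convex function $G:E\to\R$ satisfies
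\begin{equation}\label{G}
G\le0\ \text{ on }K,\qquad G(z)\le C|z|^q\ \text{ on }E,\qquad G(y)\ge|y|^q\ \text{ on }\Lambda .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: gains.} Let $K$ be a blow-down with $Z:=Z(K)\ne\{0\}$. Put $V:=\Lambda_{e_1}\cap Z$. By Lemma~\ref{alg}, $V\ne\{0\}$, and every $z\in Z$ can be written as
\begin{equation}\label{dec}
z=k+y,\qquad k\in K\cap Z,\quad y\in V .
\end{equation}
Any such decomposition satisfies $|k|+|y|\le C|z|$.

Take a laminate in $Z$ with barycentre $0$ and atoms of norm at most $R$. Decompose its atoms as $k_i+y_i$. We call
\[
\tau:=\sum p_ik_i=-\sum p_iy_i\in V
\]
a \emph{gain}. The set $\mathcal S_R(K)$ of all gains is bounded, contains $0$, and increases with $R$. It is convex, because one may first split $0$ into two copies of itself.

We claim that the gains span $V$. Let $\ell$ be a linear functional on $Z$ that vanishes on all gains. Since $\Lambda\cap Z$ spans $Z$, every $z\in Z$ is an atom of some laminate in $Z$ with barycentre $0$. Changing the decomposition of that atom shows that $\varphi(z):=\ell(k)$ does not depend on the choice in \eqref{dec}. Splitting the atom further shows that $\varphi$ is affine along every direction in $\Lambda\cap Z$.

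So $\varphi$ is a polynomial. It has linear growth and vanishes at $0$, hence it is linear. It agrees with $\ell$ on $K\cap Z$, which spans $Z$, and it vanishes on $V$. Therefore $\ell=0$ on $V$, as claimed. It follows that $\mathcal S_R(K)$ has interior points in $V$ for large $R$.

\emph{Step 2: choice of $K$.} For $R\in\mathbb N$, let $\mathcal E_R$ be the set of non-triangular blow-downs for which the convex hull of finitely many elements of $\mathcal S_R(K)$ contains a ball of $V$ of radius $1/R$. The map $K\mapsto Z(K)$ is Borel, being composed of intersections and spans of closed sets. So $\mathcal E_R$ is a countable union of projections of Borel sets, and is universally measurable.

By assumption and Step 1, some $\mathcal E_R$ has positive measure for an invariant measure. By Birkhoff's theorem there is $K\in\mathcal E_R$ such that $2^{-j}K\in\mathcal E_R$ for a set of $j\ge0$ of positive density. We fix this $K$. \emph{The spaces $Z$ and $V$ are the same for all dilates of $K$.} By the pigeonhole principle there is one ball $B_V(v,2\rho)$ in $V$, with $|v|>2\rho$, such that
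\begin{equation}\label{ball}
B_V(v,2\rho)\subset\mathcal S_R(K/t)
\end{equation}
for all $t=2^j$ with $j$ in a set of positive upper density.

\emph{Step 3: moving the barycentre.} Let $t$ satisfy \eqref{ball}, let $\tau\in B_V(v,2\rho)$, and let $k\in K\cap Z$ with $|k|\le\eps t$ and $\eps$ small. Write $k=\sum\alpha_lw_l$ in a fixed basis $w_l\in\Lambda\cap Z$ of $Z$. Split each coordinate $\alpha_l$ in turn into $0$ and $t\operatorname{sgn}\alpha_l$, the latter with weight $|\alpha_l|/t$. The resulting laminate has atoms of norm at most $Ct$, and weight at least $1-C\eps$ at $0$.

Replace the atom $0$ by a laminate with gain $t\tau$, and decompose the other atoms by \eqref{dec}. We obtain a laminate with barycentre $k$ and atoms $k_i+y_i$, where $k_i\in K\cap Z$, $y_i\in V$ and
\begin{equation}\label{lam}
|k_i|,|y_i|\le C_0t,\qquad\Big|\sum p_iy_i+t\tau\Big|\le C_0\eps t .
\end{equation}
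Here $C_0$ is independent of $t$, $\tau$, $k$ and $\eps$. Fix $\eps\in(0,1)$ with $C_0\eps\le\rho/2$. After thinning out the scales in \eqref{ball}, we have a sequence $t_j$ of them with
\begin{equation}\label{tj}
t_{j+1}\ge\max\{2,C_0/\eps\}\,t_j,\qquad T:=\liminf_{j\to\infty}\frac{\log t_j}j<\infty .
\end{equation}

\emph{Step 4: a barrier.} Write $y\in V$ as $y_0v/|v|+y'$ with $y'\perp v$. Put $\varkappa:=\rho/|v|$ and
\[
\mathcal C:=\{|y'|<\varkappa y_0\},\qquad d(y):=\varkappa y_0-|y'|,\qquad \phi(y):=\frac{y_0^3}{\varkappa^2y_0^2-|y'|^2}.
\]
On the cone $\mathcal C$, the function $\phi$ is smooth, positive, homogeneous of degree one, and comparable to $|y|^2/d(y)$. Moreover,
\[
|D\phi(y)|\ge c\,\frac{\phi(y)}{d(y)},\qquad |D^2\phi(\bar y)|\le C\frac{\phi(y)}{d(y)^2}\quad\text{for }|\bar y-y|\le\frac{d(y)}4 .
\]
The first bound follows from $D\phi(y)\cdot y=\phi(y)$ if $|y'|\le\varkappa y_0/2$, and from the derivative in $y'$ otherwise. The second is a direct computation.

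Let $y\in\mathcal C$ with $d(y)=\lambda t_j$, where $\lambda\ge\max\{1,4C_0\}$. There is $\alpha>0$ with $\alpha y\in B_V(v,\rho)$. Apply Step 3 with $t=t_j$ and
\[
\tau:=\alpha y+\rho\,D\phi(y)/|D\phi(y)|\in B_V(v,2\rho).
\]
Then $D\phi(y)\cdot\tau\ge\rho|D\phi(y)|$. So \eqref{lam} gives $D\phi(y)\cdot\sum p_iy_i\le-\frac12\rho t_j|D\phi(y)|$. By Taylor's formula,
\begin{equation}\label{contr}
\sum p_i\phi(y+y_i)\le\Big(1-\frac c\lambda+\frac C{\lambda^2}\Big)\phi(y)\le\vartheta\phi(y),
\end{equation}
where $\vartheta\in(0,1)$ once $\lambda$ is fixed large enough. Also $y+y_i\in\mathcal C$, $d(y+y_i)\le\lambda t_{j+1}$ and $|k_i|\le\eps t_{j+1}$.

\emph{Step 5: iteration.} Suppose that $G$ is $\Lambda$-convex and satisfies \eqref{G} with $1<q<2$. Define
\[
\gamma_j:=\sup\Big\{\frac{G(k+y)}{\phi(y)}:\ k\in K\cap Z,\ |k|\le\eps t_j,\ y\in\mathcal C,\ d(y)\le\lambda t_j\Big\}.
\]
Taking $k=0$ shows that $\gamma_j>0$. Since $y\in\Lambda$ and $G(k)\le0$, the quotient $G(k+sy)/s$ is nondecreasing in $s>0$. We may therefore restrict the supremum to $d(y)=\lambda t_j$. For such $y$ we have $|k|\le d(y)\le|y|$, whence
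\[
\gamma_j\le C\sup|y|^{q-2}d(y)\le Ct_j^{q-1}.
\]
Translate the laminate of Step 4 by $y$. By \eqref{contr},
\[
G(k+y)\le\sum p_iG(k_i+y+y_i)\le\gamma_{j+1}\sum p_i\phi(y+y_i)\le\vartheta\gamma_{j+1}\phi(y).
\]
Thus $\gamma_j\le\vartheta\gamma_{j+1}$, and $0<\gamma_1\le C\vartheta^{j-1}t_j^{q-1}$ for all $j$. By \eqref{tj}, this is impossible if
\[
q<q_0:=\min\{2,\ 1+T^{-1}\log(1/\vartheta)\}. \qedhere
\]
\end{proof}

\subsection{Construction of irregular solutions}
Fix $K$ and $q<q_0$ as in Lemma~\ref{core}. For $j\in\mathbb N$ and $z=(\eta,\sigma)$ put
\[
\Psi_j(z):=2^j|\sigma-A(\eta)|^q-|z|^q .
\]
Let $G_j(z)$ be the infimum of $\sum p_i\Psi_j(z_i)$ over all laminates with barycentre $z$. Then $G_j$ is $\Lambda$-convex with values in $[-\infty,\infty)$, and $G_j\le\Psi_j$. We claim that $G_j(0)=-\infty$.

Suppose not. In a basis of $E$ contained in $\Lambda$, the function $G_j$ is separately convex. So $G_j(0)$ is at most the average of $G_j$ over all sign changes of the coordinates of $z$. With the upper bound, this gives $|G_j(z)|\le C(1+|z|)^q$. The separately convex functions $t^{-q}G_j(t\,\cdot)$, $t\ge1$, are therefore locally uniformly bounded and locally uniformly Lipschitz.

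Let $G_\infty$ be a limit of these functions along a subsequence of the scales that define $K$. It is $\Lambda$-convex, with $|G_\infty(z)|\le C|z|^q$ and $G_\infty(k)\le-|k|^q$ on $K$. For $y\in\Lambda$ and $\delta>0$, convexity gives $0\le\delta G_\infty(y)+G_\infty(-\delta y)$. Dividing by $\delta$ and letting $\delta\to0$ yields $G_\infty(y)\ge0$. So $G:=G_\infty+|\cdot|^q$ satisfies \eqref{G}, a contradiction.

Laminates with barycentre $0$ are realized by smooth compactly supported pairs, by the usual construction. A splitting in the direction $(\alpha\otimes\nu,\sigma)\in\Lambda_\nu$ is realized on a cube by
\[
\varphi=\chi H_l\,\alpha,\qquad \psi_{\kappa i}=\sum_m\partial_m\big(\chi H_l(\sigma_{\kappa i}\nu_m-\sigma_{\kappa m}\nu_i)\big),\qquad H_l(x)=l^{-1}H(l\,x\cdot\nu).
\]
Here $\chi$ is a cut-off function. The function $H$ is smooth and periodic, and $H'$ takes the two required values outside a small set and lies between them. We have $\dv\psi=0$ and $(\nabla\varphi,\psi)=\chi H'(l\,x\cdot\nu)(\alpha\otimes\nu,\sigma)+O(1/l)$. Further splittings are made on cubes where the pair is constant. In this way the mean value of $\Psi_j(\nabla\varphi,\psi)$ can be made arbitrarily close to $\sum p_i\Psi_j(z_i)$.

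Hence on a cube $Y$ there are smooth compactly supported pairs $z_j=(\nabla\varphi_j,\psi_j)$ such that $f_j:=A(\nabla\varphi_j)-\psi_j$ satisfies
\begin{equation}\label{fail}
\av{|z_j|^q}_Y\ge2^j\big(1+\av{|f_j|^q}_Y\big).
\end{equation}
Since $\dv A(\nabla\varphi_j)=\dv f_j$ and $|z_j|\le C(1+|\nabla\varphi_j|+|f_j|)$, estimate \eqref{est} fails for smooth compactly supported solutions.

Finally, rescale $z_j$ in space, keeping its values, to a cube $Y_j$ of volume $1/\av{|z_j|^q}_Y\le2^{-j}$. For $j\ge j_0$ these cubes can be placed disjointly in a compact subset of $\Omega$. By \eqref{fail} and H\"older's inequality,
\[
\int_{Y_j}|z_j|^q=1,\qquad\int_{Y_j}|f_j|^q\le2^{-j},\qquad\|z_j\|_r\le2^{-j(1/r-1/q)}\quad(1<r<q).
\]
Put $u:=\sum_{j\ge j_0}\varphi_j$ and $f:=A(\nabla u)-\sum_{j\ge j_0}\psi_j$. Then $f\in L^q(\Omega)$, and $u$ solves \eqref{eq} and lies in $W^{1,r}_0$ for every $r<q$. If $\nabla u$ were in $L^q$, so would be $\sum z_j$, which is false. This proves part (b).

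\section{Proof of Proposition~\ref{P}}\label{S6}

Fix $1<s<2<r$ and put $\Theta:=\Phi_{s,r}$. Let $B_0$ be a ball, contained in $\Omega$ in case (I), and assume $z,F\in L^s(B_0)$. The main task is to prove, for all $t>0$,
\begin{equation}\label{loc}
\frac1t\int_{\frac12B_0\cap\{|z|>t\}}|z|\le C\psi(t),\qquad
\psi(t):=\int_{B_0}\Theta\Big(\frac Ft\Big)+|B_0|\,\Theta\Big(\frac{\av{|z|}_{B_0}}t\Big).
\end{equation}

Choose $1<a<s$ and $b>r$, so that $\Phi\le\Theta$. Let $\rho$ be the radius of $B_0$. Cover $B_0$ by Whitney balls $B_i$, whose radii $r_i$ are one tenth of the distance from their centres to $\partial B_0$, such that the balls $4B_i$ have bounded overlap. The weight
\[
w:=\big(\dist(\cdot,\partial B_0)/\rho\big)^{nb}\,1_{B_0}
\]
is comparable to $w_i:=(r_i/\rho)^{nb}$ on $4B_i$. Define
\[
U(t):=\int_{\{|z|>t\}}\Big(\frac{|z|}t\Big)^aw,\qquad D(t):=\int_{\{|z|\le t\}}\Big(\frac{|z|}t\Big)^bw,\qquad J:=U+D,
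\]
\[
e(t):=\sum_iw_i\int_{4B_i}\Phi\Big(\frac{F+h_{B_i}}t\Big).
\]
Thus $J(t)=\int\Phi(|z|/t)w$. Under doubling or halving of $t$, both $J$ and $e$ change by a factor of at most $2^b$. We have $\av{|z|}_{4B_i}\le C(\rho/r_i)^n\av{|z|}_{B_0}$. So \eqref{h}, \eqref{mod} for $M$, and the choice of $w_i$ give
\begin{equation}\label{e}
e(t)\le C\delta^aJ(t)+C_\delta\psi(t)\qquad\text{for all }\delta\in(0,1).
\end{equation}

\subsection{An energy inequality between two levels}
We claim that, for $t/R\le t_1\le t\le t_2\le Rt$,
\begin{equation}\label{en}
t^2J(t)\le C\big(t_1^2D(t_1)+t_2^2U(t_2)\big)+C_Rt^2e(t),
\end{equation}
with $C$ independent of $R$. Write $z=z_1+z_2+z_3$, where $z_l=(\eta_l,\sigma_l)$ are the restrictions of $z$ to $\{|z|\le t_1\}$, $\{t_1<|z|\le t_2\}$ and $\{|z|>t_2\}$. Since $a<2<b$,
\[
t^2J(t)\le t_1^2D(t_1)+\int|z_2|^2w+t_2^2U(t_2).
\]
It remains to bound the middle term. Distinguishing the cases $F\le|z|/2$ and $F>|z|/2$ in (H1), we find
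\begin{equation}\label{z2}
|z_2|^2\le2C_1Q(z_2)+C_Rt^2\Phi(F/t).
\end{equation}

Let $P$ be the orthogonal projection onto $\nabla W^{1,2}_0(\Omega)$ in case (D), and onto gradients on $\R^n$ in case (I). It is bounded on all Lebesgue spaces with exponent in $(1,\infty)$. Fix $B=B_i$, with its $\zeta$, $\tilde z$ and $h=h_B$. Then
\[
\int\zeta^2Q(z_2)=\int P(\zeta\sigma_2)\cdot\zeta\eta_2+\int\zeta\sigma_2\cdot(I-P)(\zeta\eta_2).
\]
Since $P\tilde\sigma=0$ and $(I-P)\nabla\tilde u=0$, we may replace $\zeta z_2$ inside the two projections by $(\zeta z-\tilde z)-\zeta z_1-\zeta z_3$. Put $h':=h1_{\{h\le t\}}$ and $h'':=h-h'$. With all norms taken on $4B$, we get
\[
\Big|\int\zeta^2Q(z_2)\Big|\le C(\|z_1\|_b+\|h'\|_b)\|z_2\|_{b'}+C(\|z_3\|_a+\|h''\|_a)\|z_2\|_{a'} .
\]
Now $\|z_2\|_{b'}^{b'}\le t_1^{b'-2}\|z_2\|_2^2$ and $\|z_2\|_{a'}^{a'}\le t_2^{a'-2}\|z_2\|_2^2$. By Young's inequality, for any $\gamma>0$ the right side is at most
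\[
\gamma\|z_2\|_2^2+C_\gamma\big(t_1^{2-b}\|z_1\|_b^b+t_2^{2-a}\|z_3\|_a^a\big)+C_{\gamma,R}\,t^2\int_{4B}\Phi(h/t).
\]
Combine this with \eqref{z2}, multiply by $w_i$ and sum over $i$. For small $\gamma$, independent of $R$, the first term is absorbed by the finite quantity $\int|z_2|^2w$. This proves \eqref{en}.

\subsection{An inequality between three levels}
Let $\eps>0$, take $\Gamma$ and $m_0$ from (H2), and let $m\ge m_0$. We claim that, for every dyadic $t$,
\begin{equation}\label{three}
J(t)\le C\exp(C\eps m)\big(2^{am}J(2^mt)+2^{-bm}J(2^{-m}t)\big)+C'e(t).
\end{equation}
Here $C$ is independent of $\eps$ and $m$, while $C'$ may depend on both.

Write $J_j:=J(2^jt)$, and similarly $U_j$, $D_j$ and $e_j$. Let $\mu_j$ be the integral of $w$ over $\{2^jt<|z|\le2^{j+1}t\}$. Then
\begin{equation}\label{rec}
U_j\le2^a(U_{j+1}+\mu_j),\qquad D_{j+1}\le2^{-b}D_j+\mu_j,\qquad\mu_j\le J_j .
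\end{equation}
If \eqref{good} holds at level $2^jt$, summing it over the Whitney balls gives $\mu_j\le C\eps J_j+C\Gamma e_j$.

We may assume that $J_0>C'e_0$. Then $e_j\le4^{bm}J_j/C'$ for $|j|\le m$. For large $C'$, all terms containing $e_j$ can therefore be absorbed. From \eqref{en} with $R=4^m$, and from (H2), we obtain
\begin{gather}
4^lJ_l\le C_2(4^iD_i+4^jU_j)\qquad(-m\le i\le l\le j\le m),\label{max}\\
\mu_j\le\eps_jJ_j\quad(-m\le j<m),\qquad\text{where }\sum_{j=-m}^{m-1}\eps_j\le C\eps m .\label{mu}
\end{gather}
By \eqref{max} with $l=0$, at least one of the following two cases occurs.

\emph{Case 1: $4^jU_j\ge J_0/(2C_2)$ for all $0\le j\le m$.} Then \eqref{max}, with $i=0$ and $l=j$, gives $J_j\le CU_j$ for these $j$. For $0\le j<m$ it follows that
\[
\mu_j\le2^b\eps_jJ_{j+1}\le C\eps_jU_{j+1}.
\]
By \eqref{rec}, $U_j\le2^a(1+C\eps_j)U_{j+1}$. Hence $J_0\le CU_0\le C\exp(C\eps m)2^{am}J_m$.

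\emph{Case 2: $4^iD_i\ge J_0/(2C_2)$ for all $-m\le i\le0$.} Then \eqref{max}, with $j=0$ and $l=i$, gives $J_i\le CD_i$. By \eqref{rec} and \eqref{mu}, $D_{i+1}\le2^{-b}(1+C\eps_i)D_i$ for $-m\le i<0$. Hence $J_0\le CD_0\le C\exp(C\eps m)2^{-bm}J_{-m}$.

This proves \eqref{three}.

\subsection{Local estimates}
Choose first $\eps$ and then $m$ so that the constant $C$ in \eqref{three} satisfies
\[
C\exp(C\eps m)\big(2^{(a-s)m}+2^{(r-b)m}\big)\le\tfrac14 .
\]
For $\gamma>0$ put $\psi_\gamma(t):=\psi(t)+\gamma t^{-s}$. Then
\[
\psi_\gamma(2^mt)\le2^{-sm}\psi_\gamma(t),\qquad\psi_\gamma(2^{-m}t)\le2^{rm}\psi_\gamma(t).
\]
The supremum $S$ of $J/\psi_\gamma$ over dyadic levels is finite, because $J(t)\le t^{-s}\int_{B_0}|z|^s$. Insert \eqref{e}, with small $\delta$, into \eqref{three}. We find $S\le\frac14S+\frac14S+C$, with $C$ independent of $\gamma$. Letting $\gamma\to0$ gives $J\le C\psi$ at dyadic levels, and hence at all levels. This implies \eqref{loc}.

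For (ii), choose $s<\min\{q,\tilde q,2\}$ and $r>\max\{q,2\}$. Multiply \eqref{loc}, with $B_0=2B$, by $t^{q-1}$ and integrate over $(0,\infty)$. This gives the estimate, with a constant that may depend on $\tilde q$. In particular $z\in L^q_{\rm loc}$. Repeating the argument with $s$ depending only on $q$ removes that dependence.

\subsection{Global weighted estimates}
For (i) we may assume $F\in L^p_\omega$. Let $s_0$ and $\kappa$ be as in \eqref{Ainf} and the lines before it. Put $s:=\min\{s_0,\tilde q\}$ and choose $r>2$ with $r\kappa>p$.

Cover the bounded open set $O_\lambda:=\{Mz>\lambda\}$ by Whitney balls $B\subset O_\lambda$ of bounded overlap, such that a fixed multiple of each meets the complement of $O_\lambda$. Then $\av{|z|}_{4B}\le C\lambda$. Moreover, for $T\ge T_0(n)$,
\[
B\cap O_{T\lambda}\subset\{M(z1_{2B})>T\lambda\}.
\]
Suppose that $B$ contains a point where $M(F^s)\le T^{-r}\lambda^s$. The weak type inequality for $M$, and \eqref{loc} with $B_0=4B$, give
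\[
|B\cap O_{T\lambda}|\le\frac C{T\lambda}\int_{2B\cap\{|z|>T\lambda/2\}}|z|\le CT^{-r}|B| .
\]
Using \eqref{Ainf} and summing over the balls, we obtain
\[
\omega(O_{T\lambda})\le CT^{-r\kappa}\omega(O_\lambda)+\omega\big(\{M(F^s)>T^{-r}\lambda^s\}\big).
\]

Fix $T$ with $CT^{p-r\kappa}\le\frac12$. Multiply by $\lambda^{p-1}$ and integrate over $(0,\lambda_0)$. The integral of the first term on the right is finite, because $\min\{Mz,\lambda_0\}$ is bounded by a multiple of $M1_\Omega\in L^p_\omega(\R^n)$. We absorb it and let $\lambda_0\to\infty$, which gives
\[
\int|z|^p\omega\le\int(Mz)^p\omega\le C\int\big(M(F^s)\big)^{p/s}\omega\le C\int F^p\omega .
\]
In particular $z\in L^{s_0}$. A second application, with $s=s_0$, makes the constant independent of $\tilde q$. Proposition~\ref{P} is proved.

\section{Proof of Corollary~\ref{C}}\label{S7}

Theorem~\ref{T1} gives (a)$\Rightarrow$(b), the implication (b)$\Rightarrow$(c) is trivial, and Theorem~\ref{T2}(b) gives (c)$\Rightarrow$(d).

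For (d)$\Rightarrow$(a), let $\cL$ be the admissible family of constant tensors with $L\eta\cdot\eta\ge c_1|\eta|^2$ and operator norm at most $c_2$. We show that every triangular blow-down $K$ is the graph of some $L\in\cL$.

Let $N=1$, so that $\Lambda=\{Q=0\}$. The form $Q$ takes positive values on $Z_1=\spn K$. If it also took negative values there, its null cone would span $Z_1$, and we would have $Z(K)=Z_1\ne\{0\}$. Thus $Q\ge0$ on $Z_1$, and so $\dim Z_1\le n$. On the other hand, $K+\Lambda_\nu=E$ by Lemma~\ref{alg}(ii), and $\dim\Lambda_\nu=n$. Hence $E=Z_1\oplus\Lambda_\nu$ and $K=Z_1$. By \eqref{growth}, this subspace is the graph of an element of $\cL$.

Let $A(\eta)=g(|\eta|)\eta$. Then $K$ consists of points $(\eta,\alpha\eta)$ with $c_1\le\alpha\le c_2$, and it is invariant under orthogonal maps of $X$ acting on both components. If two values of $\alpha$ occur at nonzero points, then $K$ spans $E$, and $Z(K)=E$. So only one value occurs, and Lemma~\ref{alg}(ii) shows that $K$ is the graph of $\alpha\,\mathrm{Id}$.

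Finally, fix $\eps>0$. Let $\mathcal O$ be the family of closed sets $K'$ for which some $L\in\cL$ satisfies $|\sigma-L\eta|<\eps$ at all points of $K'$ of norm at most $1+2c_2$. This family is open and contains all triangular blow-downs. If $2^{-j}K_A\in\mathcal O$, then $\beta(2^j)\le\eps$. Since $\beta$ is bounded, Lemma~\ref{dens}, with all $\mathcal O_i$ equal to $\mathcal O$, shows that the upper limit in \eqref{mean} is at most $C\eps$. As $\eps$ was arbitrary, (a) follows. \qed

\end{document}
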